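\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref,cleveref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\cR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\e}{\varepsilon}
\newcommand{\PD}{\mathrm{PD}_2}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Partial cohomology and Poincar\'e duality]{Partial cohomology and Poincar\'e duality of dimension two for free partial actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the Eckmann--M\"uller--Linnell theorem for partial actions. A free partial action of a group on a compact totally disconnected space satisfies Poincar\'e duality of dimension two, over $\Z$ or just over $\FF$, if and only if it is the transverse dynamics of a compact lamination by cellulated planes.
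\end{abstract}

\maketitle

\section*{Introduction}

Partial actions describe dynamical systems whose symmetries are only locally defined, such as tilings and the holonomy of laminations. An account of the theory can be found in \cite{Exel}. A cohomology theory for partial actions was introduced by M.~Dokuchaev and M.~Khrypchenko in \cite{DK}. In \cite{DK3} they showed that its first two groups classify splittings and extensions of semilattices of abelian groups. The third group was interpreted in \cite{DKM}, and the globalization of cocycles was studied in \cite{DKS}.

These results explain what the cohomology of a given action means. One also wants to know when the cohomology determines the shape of the action. For groups there are two classical theorems of this kind. Groups of cohomological dimension one are free \cite{Stallings,Swan}, and Poincar\'e duality groups of dimension two are surface groups \cite{EM,EL} (see \cite{Bowditch} for coefficients in a field). Dimension one has recently been studied in dynamics. B.~Steinberg \cite{Steinberg} proved that semi-saturated partial actions of free groups have cohomological dimension at most one. H.~Ishikura \cite{Ish} proved that a Borel graph of bounded degree and cohomological dimension one is Lipschitz equivalent to a Borel forest. A related theorem on Borel quasi-trees is due to R.~Chen, A.~Poulin, R.~Tao and A.~Tserunyan \cite{CPTT}.

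In dimension two it is known how a manifold structure on the leaves leads to duality (see \cite{PY}), but we know of no converse. The closest results concern a single metric space. Coarse duality was developed by M.~Kapovich and B.~Kleiner \cite{KK,KK2}, and P.~Heim and W.~Thomas \cite[Theorem C]{HT} showed that a quasigeodesic coarse $\PD$ space of bounded geometry is amenable or quasi-isometric to the hyperbolic plane. Such a dichotomy does not produce a surface when the orbits have both flat and hyperbolic regions, as they may (see \cite{Ghys}). Moreover, a surface has to be built on all orbits at once, continuously and without a base point.

The main result of this paper, \cref{main}, is the converse for free partial actions on compact totally disconnected spaces, and more generally for \'etale equivalence relations on such spaces. It says that duality of dimension two over $\Z$, duality over $\FF$, and the existence of a continuous cellulation of the orbits by planes are equivalent. They are also equivalent to the orbits being uniformly quasi-isometric to triangulated planes. No minimality, amenability, invariant measure or finite presentability is assumed.

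\cref{sec-prelim} fixes the terminology. In \cref{sec-planes} we show that the orbits of a duality relation are coarse planes. In a coarse plane certain $1$-cochains play the role of arcs, and the cup product uncrosses two of them with no increase of total size (\cref{uncross}). The absence of an additive error here is what the construction depends on. The lemma applies only to arcs which do not wind around each other's ends, and in \cref{sec-arcs} we prove the regularity of minimal arcs needed to ensure this. In \cref{sec-rule} we obtain a local rule which turns any coarse plane into a cellulated plane (\cref{rule}). \cref{sec-main} contains the main theorem, its consequence for the extensions studied in \cite{DK3}, and a two-dimensional counterpart of the quasi-tree theorem of \cite{CPTT} (\cref{borel}). Several ideas are adapted from other settings: winding numbers from \cite{Bowditch}, the uncrossing of cuts from \cite{DD}, the relative neighbourhood graph from \cite{Toussaint}, and the parity obstruction to planarity from \cite{vK}.

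\section{Preliminaries}\label{sec-prelim}

\subsection{Partial actions and their cohomology}
Throughout, $\Omega$ is a non-empty compact Hausdorff totally disconnected space and $\cR$ is an {\it \'etale equivalence relation} on $\Omega$. This means that $\cR$ carries a topology making it an \'etale groupoid with unit space $\Omega$. Its classes are called {\it orbits}.

The main example comes from a partial action $\theta=\{\theta_g:\Omega_{g^{-1}}\to\Omega_g\}$ of a group $G$ by homeomorphisms between clopen subsets of $\Omega$. It is {\it free} if $\theta_g$ has no fixed point for $g\ne1$. In this case the disjoint union of the graphs of the $\theta_g$ is an \'etale equivalence relation $\cR_\theta$.

For a commutative ring $k$ let $\Lambda=k[\cR]$ be the convolution algebra of locally constant compactly supported functions $\cR\to k$, and let $A=C(\Omega,k)$, where $k$ is discrete. For $\cR=\cR_\theta$ one has $\Lambda=A*_\theta G$. The subring $A$ is naturally a $\Lambda$-module, and we put
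$$H^n(\cR,M)=\Ext^n_\Lambda(A,M).$$
The involution $(x,y)\mapsto(y,x)$ lets us regard right modules as left ones. The {\it stalk} of a module $M$ at $x\in\Omega$ is $M_x=\varinjlim 1_UM$, the limit being taken over the clopen neighbourhoods $U$ of $x$. A sequence of modules is exact if and only if it is exact on all stalks. One has $A_x=k$, and $(\Lambda1_U)_x$ is the free $k$-module on the points of $U$ in the orbit of $x$.

\begin{rem}\label{partial}
For $\cR=\cR_\theta$ the groups $H^n(\cR,M)$ are partial cohomology groups in the sense of \cite{DK,DK3}.
\end{rem}
\noindent The pairs $(U,v)$ with $U$ clopen and $v\in1_UM$ form a semilattice of abelian groups $\widehat M$, the product of $(U,v)$ and $(U',v')$ being $(U\cap U',1_{U\cap U'}(v+v'))$. The action $\theta$ lifts to $\widehat M$ with domains $\{(U,v)\mid U\subseteq\Omega_g\}$. A partial $n$-cochain assigns to $(g_1,\dots,g_n)$ an element of $1_UM$, where $U=\Omega_{g_1}\cap\dots\cap\Omega_{g_1\cdots g_n}$. So it is a homomorphism $\bigoplus\Lambda1_U\to M$. These direct sums form a projective resolution of $A$, as its stalk is the complex spanned by all tuples of points of an orbit. Hence $H^n(G,\widehat M)\cong H^n(\cR_\theta,M)$.

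\subsection{Graphs and local rules}\label{sec-graphs}
Graphs are simple and locally finite. We write $d$ for the path metric and $B(x,n)$ for a closed ball. The power $X^n$ of a graph $X$ joins the distinct vertices at distance at most $n$. A {\it triangle} is a complete subgraph on three vertices, a {\it circuit} is a finite connected $2$-regular subgraph, and a {\it cycle} is a finite mod $2$ sum of circuits.

A connected graph $X$ is {\it $F$-one-ended}, for a non-decreasing function $F(n)\ge n$, if each $X\setminus B(y,n)$ has exactly one infinite component and its finite components lie in $B(y,F(n))$. Among connected graphs of bounded degree, quasi-isometries preserve this property, with a controlled change of $F$. The same holds for the property that every cycle is a sum of circuits of bounded length.

An {\it $(m,N)$-colouring} of $X$ is a map $X\to\{0,\dots,m-1\}$ which is injective on all balls of radius $N$. A construction on coloured graphs is {\it local} if its output at a vertex is determined by the isomorphism type of the coloured ball of some fixed radius about that vertex.

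A {\it clopen graph} is a symmetric compact open subset $E$ of $\cR\setminus\Omega$. It makes each orbit a graph, of uniformly bounded degree. We say that $E$ is {\it generating} if these graphs are connected. In that case $d$ is bounded on each compact subset of $\cR$. By compactness, for each $N$ there is a continuous $(m,N)$-colouring of $\Omega$ for some $m$. The isomorphism type of the coloured ball $B(x,n)$ is a locally constant function of $x$, so local constructions have clopen output.

\begin{lem}\label{uniform}
If all orbits of a generating clopen graph are one-ended, then they are $F$-one-ended for a common $F$.
\end{lem}
\begin{proof}
Fix $n$ and $y$. For some $l$, the finite components of the complement of $B(y,n)$ lie in $B(y,l)$, and the neighbours of $B(y,n)$ in the infinite component are connected within $B(y,l)\setminus B(y,n)$. This is visible in $B(y,l+1)$, so the same $l$ works near $y$. Now use the compactness of $\Omega$.
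\end{proof}

Consider a clopen family of cells of bounded diameter, such as the vertices, edges or triangles of $E$. A colouring selects a base vertex and an orientation in each cell. Split the family into finitely many clopen parts on which the base vertex map is injective, with images $U_i$. Then $P=\bigoplus\Lambda1_{U_i}$ is a finitely generated projective module. Its stalk at $x$ is the module of finite chains on the given cells in the orbit of $x$, and the stalk of $P^*=\Hom_\Lambda(P,\Lambda)$ is the module of finitely supported cochains. A homomorphism between such modules is given by a finite matrix over $\Lambda$. So, if $E$ is generating, it moves supports in all stalks by a uniformly bounded distance.

\subsection{Poincar\'e duality and planar structures}

\begin{defn}
We say that $\cR$ is {\it $\PD$ over $k$} if $A$ has a finite resolution by finitely generated projective $\Lambda$-modules, $H^n(\cR,\Lambda)=0$ for $n\ne2$, and $D=H^2(\cR,\Lambda)$ is free of rank one over $A$.
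\end{defn}

As for groups, $A$ then has projective dimension $2$, and there are natural isomorphisms $H^n(\cR,M)\cong\Tor^\Lambda_{2-n}(D,M)$.

\begin{defn}
A {\it planar structure} on $\cR$ consists of a clopen set $V\subseteq\Omega$ meeting all orbits, a clopen graph with vertices in $V$, and a clopen family of its circuits of bounded length, called {\it faces}. We require that, for each orbit $X$, the graph on $X\cap V$ with a disc attached along each face be homeomorphic to $\R^2$.
\end{defn}

Gluing the products of the cells with the clopen sets which parametrize them, one obtains a compact lamination whose leaves are these planes. The set $V$ is a complete transversal, and its holonomy relation is $\cR|_V$.

\section{Coarse planes}\label{sec-planes}

In \cref{sec-planes,sec-arcs,sec-rule} the coefficients are $\FF$. Chains and cochains of degree $1$ and $2$ are finite, and are identified with sets of edges and of triangles. Functions on vertices may have infinite support. We write $|c|$ for the number of cells of $c$, and say that $c$ {\it lies in} a set if all its vertices belong to that set.

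\subsection{Definition and examples}
The following is a mod $2$ version of the coarse $\PD$ spaces of \cite{KK}.

\begin{defn}
Let $r\ge2$. A connected graph $X$ of degree at most $r$ is a {\it coarse plane with constants $(r,F)$} if
\begin{enumerate}
\item[(P1)] $X$ is $F$-one-ended;
\item[(P2)] every cycle is a sum of boundaries of triangles;
\end{enumerate}
and there are $2$-cochains $\e_x$ lying in $B(x,r)$, $x\in X$, such that
\begin{enumerate}
\item[(P3)] $\e_x$ is not a coboundary;
\item[(P4)] for each edge $xy$, the sum $\e_x+\e_y$ is the coboundary of a $1$-cochain lying in $B(x,r)$;
\item[(P5)] for each $1$-cochain $c$ one has $\delta c=\sum_{x\in Q}\e_x+\delta h$, where the vertex set $Q$ and the $1$-cochain $h$ lie in the $r$-neighbourhood of $\delta c$.
\end{enumerate}
An {\it arc from $x$ to $y$} is a $1$-cochain $c$ with $\delta c=\e_x+\e_y$.
\end{defn}

By (P3) and (P4), a sum $\sum_{x\in Q}\e_x$ is a coboundary exactly when $|Q|$ is even. The model to keep in mind is a triangulated plane, where $\e_x$ is a triangle at $x$ and the edges crossed by a dual path form an arc.

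\begin{prop}\label{PD-planes}
If $\cR$ is $\PD$ over $\FF$, then it has a generating clopen graph whose orbits are coarse planes with common constants.
\end{prop}
\begin{proof}
For a clopen graph $E$ let $P_0=\Lambda$, $P_1$ and $P_2$ be the modules of its vertices, edges and triangles. The kernel of $\Lambda\to A$ is finitely generated, and it is the directed union of the modules $\partial P_1$ as $E$ varies. So it equals $\partial P_1$ for some $E$, and this $E$ is generating. The module $Z=\ker(P_1\to P_0)$ is then finitely generated and projective. Its generators show that every cycle in an orbit is a sum of cycles of uniformly bounded diameter. Replacing $E$ by a power, we obtain (P2). Now $P_2\to Z$ is a split epimorphism, so $Z^*$ is a direct summand of $P_2^*$, and
$$0\to P_0^*\overset{\delta}{\to}P_1^*\overset{\delta}{\to}Z^*\to D\to0$$
is exact. Exactness at $P_0^*$ and $P_1^*$, read on stalks, says that the orbits are infinite and one-ended. Thus (P1) holds by \cref{uniform}.

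Since $1$ is the only unit of $A$, the $A$-module $D$ has a unique generator, and hence $D\cong A$ over $\Lambda$. Comparing the two projective resolutions of $A$, we get homomorphisms $u_0:P_0\to Z^*$, $u_1:P_1\to P_1^*$, $v:Z^*\to P_0$ and $h:Z^*\to P_1^*$ such that $u_0$ lifts the identity of $A$ and
$$\delta u_1=u_0\partial,\qquad \mathrm{id}+u_0v=\delta h.$$
Extend $v$ and $h$ to $P_2^*$. All four maps move supports by a bounded distance. On a stalk put $\e_x=u_0(x)$. Its image in $A$ is non-zero, whence (P3). The two displayed equalities give (P4) and (P5).
\end{proof}

\begin{lem}\label{qi-planes}
Let $Y$ be an $F$-one-ended graph of degree at most $K$ which is $K$-quasi-isometric to a triangulation $\Pi$ of $\R^2$ of degree at most $K$. Then, for some $n$ depending only on $K$, the graph $X=Y^n$ is a coarse plane with constants depending only on $K$ and $F$.
\end{lem}
\begin{proof}
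Let $\phi:Y\to\Pi$ and $\psi:\Pi\to Y$ be quasi-inverse quasi-isometries. For large $n$ the map $\psi$ is simplicial as a map to the flag complex of $X$. Extend $\phi$ to a chain map as follows. An edge of $Y$ goes to a geodesic. An edge of $X$ goes to the image of a $Y$-geodesic with the same ends. A triangle goes to the unique $2$-chain with the required boundary. Since $\Pi$ is uniformly one-ended, bounded cycles in $\Pi$ bound bounded $2$-chains. So $\phi$ has bounded displacement, and $\phi\psi$ is chain homotopic to the identity by a homotopy of bounded displacement.

For large $n$, an edge $xy$ of $Y$ and the path $\psi\phi(xy)$ lie in a complete subgraph of $X$. So do an edge of $X$ and its $Y$-geodesic. Hence there is $h$ of bounded displacement with $\mathrm{id}+\psi\phi=\partial h+h\partial$ in degrees $0$ and $1$. This gives (P2).

Put $\e_x=\phi^*\tau_x$, where $\tau_x$ is a triangle at $\phi(x)$. In $\Pi$ a single triangle is not a coboundary, while the sum of two triangles is the coboundary given by a dual path. This yields (P3) and (P4). Finally, (P5) follows from $\delta c=\phi^*\psi^*\delta c+\delta h^*\delta c$.
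\end{proof}

\begin{lem}\label{choice}
In a coarse plane with constants $(r,F)$ and an $(m,r)$-colouring, one can choose locally a family of cochains satisfying {\rm(P3)--(P5)} with $4r$ in place of $r$.
\end{lem}
\begin{proof}
Call a $2$-cochain $\xi$ lying in $B(x,r)$ {\it admissible} if it satisfies two conditions. First, for some $1$-cochain $c$ lying in $B(x,11r)$, the cochain $\delta c+\xi$ has no vertex in $B(x,8r)$. Second, $\xi$ is not the coboundary of a $1$-cochain lying in $B(x,3r)$. These conditions are local. An arc from $x$ to a vertex at distance $10r$ shows that $\e_x$ is admissible.

Let $\xi$ be admissible. Apply (P5) to $c$ and keep the part near $x$. This gives $\xi=\sum_{y\in Q}\e_y+\delta h$ with $Q$ and $h$ lying in $B(x,2r)$. By (P4), $\xi=|Q|\e_x+\delta h'$ with $h'$ lying in $B(x,3r)$. So $|Q|$ is odd, and $\xi$ can replace $\e_x$. We choose the first admissible cochain in the lexicographic order given by the colours.
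\end{proof}

\subsection{Winding numbers}
From now on $X$ is a coarse plane with constants $(r,F)$. The cochain $\e_x$ vanishes on every $2$-cycle, since it is cohomologous to $\e_y$ for arbitrarily distant $y$. So for a cycle $z=\partial\Sigma$ the {\it winding number} $\omega(z,x)=\e_x(\Sigma)$ is well defined. For an arc $c$ from $x$ to $y$ one has
\begin{equation}\label{wind}
c(z)=\omega(z,x)+\omega(z,y).
\end{equation}

\begin{lem}\label{winding}
\begin{enumerate}[\rm(i)]
\item If $z$ lies in $B(y,n-r)$ and $\omega(z,x)=1$, then $x$ belongs to $B(y,n)$ or to a finite component of its complement.
\item For all $x$ and $n$ there is a cycle $z$ disjoint from $B(x,n)$ with $\omega(z,x)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By (P4) and \eqref{wind}, the function $\omega(z,\cdot)$ is constant on the components of $X\setminus B(y,n)$. It also has finite support.

(ii) Otherwise the functional $\omega(\cdot,x)$ extends to a functional on $1$-chains which vanishes on all edges disjoint from $B(x,n)$. This is a finite cochain with coboundary $\e_x$, contrary to (P3).
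\end{proof}

\subsection{Crossing numbers}
Fix a linear order on $X$. We write the cup product as juxtaposition. Thus, for a function $f$, for $1$-cochains $c,c'$, a $2$-cochain $\xi$ and $x<y<z$,
\begin{gather*}
(fc)(xy)=f(x)c(xy),\quad (cf)(xy)=c(xy)f(y),\quad (cc')(xyz)=c(xy)c'(yz),\\
(f\xi)(xyz)=f(x)\xi(xyz),\quad (\xi f)(xyz)=\xi(xyz)f(z).
\end{gather*}
The Leibniz rule holds. By (P3) and (P4) there is a linear functional $\int$ on $2$-cochains with $\int\delta c=0$ and $\int\e_x=1$ for all $c$ and $x$. We think of $\int cc'$ as the crossing number of two arcs.

Let $w(x,y)$ be the least size of an arc from $x$ to $y$. An arc of this size is called {\it minimal}. The function $w$ is symmetric and satisfies the triangle inequality. Denote by $N(c)$ the subgraph induced on the vertices within distance $2r$ of $c$.

\begin{lem}\label{uncross}
Let $c$ be an arc from $a$ to $a'$ and $c'$ an arc from $b$ to $b'$, where $d(a,a'),d(b,b')>2r$. Suppose that $c'$ has no edge in $B(a,r)\cup B(a',r)$ and vanishes on all cycles in $N(c)$, and that the same holds with the two arcs interchanged. If $\int c'c=1$, then
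$$w(a,b)+w(a',b')\le|c|+|c'|\quad\text{and}\quad w(a,b')+w(a',b)\le|c|+|c'|.$$
\end{lem}
\begin{proof}
There are functions $f,g$ with $\delta f=c'$ on $N(c)$ and $\delta g=c$ on $N(c')$. The graph $N(c)$ contains $B(a,r)$, $B(a',r)$ and all triangles with an edge in $c$. Moreover, $f$ is constant on each of these two balls. The same applies to $g$. Hence
\begin{align*}
\delta(fc)&=c'c+f(a)\e_a+f(a')\e_{a'},\\
\delta(c'g)&=c'c+g(b)\e_b+g(b')\e_{b'}.
\end{align*}
Applying $\int$, we get $f(a)+f(a')=g(b)+g(b')=1$. Adding constants, we may assume that $f(a)=g(b)=1$. Then $fc+c'g$ is an arc from $a$ to $b$, and $(1+f)c+c'(1+g)$ is an arc from $a'$ to $b'$. The sets $fc$ and $(1+f)c$ partition $c$, and similarly for $c'$. This gives the first inequality. The second follows on replacing $g$ by $1+g$.
\end{proof}

The next lemma is a cochain form of van Kampen's obstruction \cite{vK}.

\begin{lem}\label{kampen}
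Let $a_1,a_2,a_3,b_1,b_2,b_3$ be vertices at pairwise distances greater than $2r$. For all $i,j$ let $c_{ij}$ be an arc from $a_i$ to $b_j$ having no edge in the $r$-balls about the other four vertices. Then $\int c_{ij}c_{i'j'}=1$ for some $i\ne i'$ and $j\ne j'$.
\end{lem}
\begin{proof}
Suppose that all these crossing numbers vanish. Fix $j<j'$ and write $u_i=c_{ij}$, $v_i=c_{ij'}$ and $\e_i=\e_{a_i}$. By (P2) there is a unique function $\phi_i$ which vanishes at a fixed base vertex and satisfies $\delta\phi_i=\sum_{l\ne i}(u_l+v_l)$. It is constant on $B(a_i,r)$, and $\phi_1+\phi_2+\phi_3=0$. The coboundary of $\phi_1(u_1+u_3)+(u_2+u_3)\phi_2$ is
$$(v_2+v_3)(u_1+u_3)+(u_2+u_3)(v_1+v_3)+\phi_1\e_1+\e_2\phi_2+\e_3\phi_3+\phi_1\e_3+\e_3\phi_1.$$
Applying $\int$, we obtain
\begin{equation}\label{theta}
\phi_1(a_1)+\phi_2(a_2)+\phi_3(a_3)=\int(u_3v_3+v_3u_3+\phi_1\e_3+\e_3\phi_1).
\end{equation}

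For any $1$-cochains $u,v$ and any triangle $x<y<z$ one checks directly that
$$\big(uv+vu+\delta(u\cap v)\big)(xyz)=\delta u(xyz)\big(v(xy)+v(yz)\big)+u(xz)\,\delta v(xyz).$$
This is the cup-one formula of \cite{Steenrod}. Take $u=u_3$ and $v=v_3$. On the triangles of $\e_{b_j}$ the cochain $v_3$ vanishes, and on those of $\e_{b_{j'}}$ the cochain $u_3$ vanishes. So the right-hand side is supported on $\e_3$, where it equals
$$1+u_3(xz)+v_3(xz)=1+\phi_1(x)+\phi_1(z).$$
Therefore $u_3v_3+v_3u_3+\delta(u_3\cap v_3)=\e_3+\phi_1\e_3+\e_3\phi_1$, and both sides of \eqref{theta} are equal to $1$.

Now add these equalities over the three pairs $j<j'$. For each $i$ the three functions $\phi_i$ have sum zero, so we get $0=1$.
\end{proof}

\section{Minimal arcs}\label{sec-arcs}

In this section the constants implied by $O(\cdot)$ depend only on $r$. An arc is {\it long} if its ends are at distance greater than $2r$. For an arc $c$ let $\Gamma(c)$ be the graph whose vertices are the edges of $c$, two of them being adjacent when their distance in $X$ is at most $5r$. For an edge $x$ let $\bar x$ be one of its endpoints. If $x$ and $y$ are adjacent in $\Gamma(c)$, then $d(\bar x,\bar y)\le6r$.

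\begin{lem}\label{connected}
There is an integer $C\ge1$, depending only on $r$, such that $w\le Cd$ and the following holds. If $c$ is a long minimal arc from $a$ to $a'$, then $\Gamma(c)$ is connected, and both $c$ and $a'$ lie in $B(a,C|c|)$.
\end{lem}
\begin{proof}
The inequality follows from (P4). The edges of $c$ in any one triangle are pairwise adjacent in $\Gamma(c)$, and so are its edges in $B(a,r)$, and those in $B(a',r)$. Hence a component $T$ of $\Gamma(c)$ has coboundary $0$, $\e_a$, $\e_{a'}$ or $\e_a+\e_{a'}$. The first case contradicts minimality, and the next two contradict (P3). So every component contains the edges of $c$ in both balls, and the rest follows.
\end{proof}

A minimal arc need not look like a path, because sets of edges cannot be cut and rejoined freely. The next lemma says that this can be done at a small relative cost.

\begin{lem}\label{tube}
For each $\beta\in(0,1)$ there is $L_0=L_0(\beta,r)$ with the following property. Let $L\ge L_0$, let $c$ be a long minimal arc with $|c|\le L$, and let $p=(p_0,\dots,p_\ell)$ be a geodesic in $\Gamma(c)$. Then there are $T\subseteq c$ and a $1$-cochain $e$ such that
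\begin{enumerate}[\rm(i)]
\item $T$ is within distance $\beta L$ of $p$ in $\Gamma(c)$ and contains all but at most $\beta L$ vertices of $p$;
\item $|e|\le\beta L$, and $T+e$ is an arc from $\bar p_0$ to $\bar p_\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a,a'$ be the ends of $c$. We use an integer $\lambda\ge2$ and a number $\eta\in(0,\beta)$, to be fixed at the end. For $x\in c$ let $\rho(x)$ and $\tau(x)$ be the distances in $\Gamma(c)$ from $x$ to $p$ and to $p_0$.

If $L$ is large, there is an integer $t$ with $1\le t\le\eta L$ such that at most $\eta L/t$ elements of $c$ have $\rho=t$. For otherwise $L\ge\eta L\sum_{t\le\eta L}1/t$. Put $s=\lambda t$, and choose $j$ such that at most $2L/s$ elements of $c$ have $\tau\equiv j$ or $j+1\pmod s$. Write $l_i=j+is$ and
$$T_i=\{x\in c\mid\rho(x)<t,\ \ l_i<\tau(x)\le l_{i+1}\}.$$
Call $i$ {\it free} if $0\le l_i<l_{i+1}\le\ell$, no element of $T_i$ is adjacent to one with $\rho=t$, and $T_i$ has no edge in $B(a,r)\cup B(a',r)$. Each element with $\rho=t$, and each of the two balls, rules out at most two indices. So the number of steps of $p$ outside the intervals $[l_i,l_{i+1}]$ with $i$ free is at most
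\begin{equation}\label{steps}
s(2\eta L/t+4)+2s\le8\lambda\eta L.
\end{equation}

Let $i$ be free, and let $n_i$ be the number of elements of $T_i$ with $\tau=l_i+1$ or $\tau=l_{i+1}$. Only these elements can be adjacent to $c\setminus T_i$. Since $\delta c$ vanishes on the triangles with an edge in $T_i$, every triangle of $\delta T_i$ contains one of them. An element $x$ of $T_i$ is within $2t$ of $p_{\tau(x)}$ in $\Gamma(c)$. Thus $\delta T_i$ consists of $O(n_i)$ triangles, each within $O(t)$ of $\bar p_{l_i}$ or $\bar p_{l_{i+1}}$.

Apply (P5) to $T_i$, and use (P4) to move each of the resulting $O(n_i)$ points to one of these two vertices. We obtain a cochain $e_i$ and $\sigma_i\in\FF$ with
$$|e_i|=O(tn_i),\qquad\delta(T_i+e_i)=\sigma_i\big(\e_{\bar p_{l_i}}+\e_{\bar p_{l_{i+1}}}\big).$$
The two coefficients agree because the left-hand side is a coboundary. By the choice of $j$,
$$\sum_i|e_i|=O(tL/s)=O(L/\lambda).$$

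If $\sigma_i=0$, then $c+T_i+e_i$ is an arc from $a$ to $a'$, so $|T_i|\le|e_i|$ by minimality. Also $|T_i|\ge s$, since $T_i$ contains $p_l$ for $l_i<l\le l_{i+1}$. Hence the free intervals with $\sigma_i=0$ have total length $O(L/\lambda)$.

Let $T$ be the union of the $T_i$ with $i$ free and $\sigma_i=1$. Let $e$ be the sum of the corresponding $e_i$ and of minimal arcs from $\bar p_l$ to $\bar p_{l+1}$ for all the remaining steps of $p$. Then $T+e$ is an arc from $\bar p_0$ to $\bar p_\ell$. By \eqref{steps}, both $|e|$ and the number of vertices of $p$ outside $T$ are $O(L/\lambda+\lambda\eta L+1)$. It remains to take $\lambda$ large, then $\eta$ small, and then $L_0$ large.
\end{proof}

\begin{prop}\label{regular}
Let $\beta\in(0,1)$, let $L$ be large in terms of $\beta$ and $r$, and let $c$ be a long minimal arc from $a$ to $a'$ with $|c|\le L$.
\begin{enumerate}[\rm(i)]
\item For each $x\in c$ one has $w(a,\bar x)\le|c|-\frac1{6r}d(\bar x,a')+3\beta L$.
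\item Each cycle in $N(c)$ is a sum of cycles, each lying in a ball $B(\bar x,120r\beta L)$ with $x\in c$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Apply \cref{tube} to a geodesic of length $\ell$ from $x$ to an edge $y\in c$ in $B(a',r)$. Then $6r\ell\ge d(\bar x,a')-r$. The sum of $c+T+e$ and a minimal arc from $\bar y$ to $a'$ is an arc from $a$ to $\bar x$. Its size is at most $|c|-\ell+2\beta L+O(1)$.

(ii) Consider an isometrically embedded circuit of length $\ell\ge4$ in $\Gamma(c)$. Divide it into three geodesics $p^1,p^2,p^3$, the first of length at least $\ell/3$. Let $T^i,e^i$ be given by \cref{tube}. The cochain $\sum(T^i+e^i)$ has zero coboundary, so the minimality of $c$ gives $|T^1+T^2+T^3|\le3\beta L$. On the other hand, a vertex of $p^1$ at distance more than $\beta L$ from both its ends is not in $T^2\cup T^3$. All but $\beta L$ of these vertices are in $T^1$. Hence $\ell/3-3\beta L-1\le3\beta L$, and $\ell\le20\beta L$.

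A circuit which is not isometrically embedded is a sum of shorter circuits. So all cycles of $\Gamma(c)$ are sums of circuits of length at most $20\beta L$. Now map each vertex of $N(c)$ to a nearest edge of $c$. Adjacent vertices go to equal or adjacent vertices of $\Gamma(c)$. Realize each edge $xy$ of $\Gamma(c)$ by a geodesic from $\bar x$ to $\bar y$ in $X$. A cycle in $N(c)$ differs from the realization of its image by a sum of cycles lying in balls $B(\bar x,O(1))$. This proves (ii).
\end{proof}

\section{A local rule for cellulating a coarse plane}\label{sec-rule}

Let $C$ be as in \cref{connected}. For an integer $n$ put
$$q=40rCn,\qquad L=3Cq,\qquad N_0=2CL.$$
Since $L/n$ depends only on $r$, we can fix $\beta=\beta(r)$ with $120r\beta L\le n/2$. Then we fix $n\ge2r$ so large that \cref{regular} applies. All these numbers depend only on $r$.

Let $X$ carry an $(m,N_0)$-colouring. By \cref{choice}, after enlarging $r$ at the outset, we may assume that the $\e_x$ have been chosen locally. In this section {\it bounded} means bounded in terms of $r$, $F$ and $m$.

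\subsection{The vertices}
Say that $x$ is {\it $j$-exposed} if $d(x,y)\le jn$ whenever $x$ lies in a finite component of $X\setminus B(y,n)$. This is a local property by (P1).

\begin{lem}\label{net}
One can construct locally a set $V$ of $4$-exposed vertices at pairwise distances at least $q$ with the following property. If two points of $V$ are joined whenever their distance is at most $2q$, then the resulting graph is connected, and $V\to X$ is a quasi-isometry with bounded constants.
\end{lem}
\begin{proof}
Put $\mu=2F(n)+1$. We first show that the midpoint $x$ of a geodesic of length $2\mu$ is $2$-exposed. Suppose that $x$ is in a finite component of $X\setminus B(y,n)$. This component contains neither end of the geodesic. So the geodesic meets $B(y,n)$ on both sides of $x$, in points at distance at most $2n$ from each other. Hence $d(x,y)\le2n$. It follows that every vertex is within $\mu$ of a $2$-exposed one.

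Next, a vertex $x$ on a geodesic between two $2$-exposed vertices is $4$-exposed. Indeed, suppose that $x$ is in a finite component of $X\setminus B(y,n)$. On each side of $x$ the geodesic either meets $B(y,n)$ or ends in that component. So it meets $B(y,2n)$ on both sides of $x$, whence $d(x,y)\le4n$.

Let $Y$ be the union of all geodesics of length at most $2\mu+1$ between $2$-exposed vertices. It is connected, and $Y\to X$ is a quasi-isometry with bounded constants. Go through the colours in order, and add to $V$ each vertex of $Y$ of the current colour which is at distance at least $q$ in $X$ from the vertices already chosen. Every vertex of $Y$ is then at distance less than $q$ from $V$, and the lemma follows.
\end{proof}

\subsection{The edges}
Let $\kappa(x)\in[0,1)$ be the colour of $x$ divided by $m$. For distinct $a,b\in V$ put
$$W(a,b)=w(a,b)+\kappa(a)+\kappa(b).$$
Define a graph $J$ on $V$ by joining $a$ and $a'$ if $W(a,a')\le L$ and there is no $b\in V\setminus\{a,a'\}$ with
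$$W(a,b)<W(a,a')\quad\text{and}\quad W(a',b)<W(a,a').$$
This is a truncated relative neighbourhood graph \cite{Toussaint}. By \cref{connected} the construction is local, and the edges of $J$ have length at most $CL$ in $X$.

\begin{lem}\label{J-qi}
The graph $J$ is connected, and $J\to X$ is a quasi-isometry with bounded constants.
\end{lem}
\begin{proof}
The values of $W$ lie in $\frac1m\Z$. By induction on $W$, any two points with $W\le L$ are joined by a path of length at most $2^{mL}$ in $J$. This applies to the pairs at distance at most $2q$, so we can use \cref{net}.
\end{proof}

\begin{lem}\label{avoid}
Let $aa'$ be an edge of $J$, let $c$ be a minimal arc from $a$ to $a'$, and let $b\in V\setminus\{a,a'\}$. Then $c$ has no edge in $B(b,r)$, and $\omega(z,b)=0$ for every cycle $z$ in $N(c)$.
\end{lem}
\begin{proof}
Suppose that $d(\bar x,b)\le4n$ for some $x\in c$. Then $d(\bar x,a')\ge q-4n\ge36rCn$, and \cref{regular}(i) gives
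$$w(a,b)\le|c|-6Cn+n+4Cn<|c|.$$
As $w$ takes integer values, $W(a,b)<W(a,a')$. In the same way $W(a',b)<W(a,a')$, contrary to the definition of $J$. Thus $d(\bar x,b)>4n$ for all $x\in c$, which proves the first claim.

By \cref{regular}(ii) we may assume that $z$ lies in $B(\bar x,n-r)$ with $x\in c$. If $\omega(z,b)=1$, then $d(\bar x,b)\le4n$ by \cref{winding}(i), because $b$ is $4$-exposed. This has just been excluded.
\end{proof}

\begin{prop}\label{noK33}
The graph $J$ contains no subdivision of $K_{3,3}$.
\end{prop}
\begin{proof}
Let $c$ and $c'$ be minimal arcs for two disjoint edges $aa'$ and $bb'$ of $J$. We claim that $\int c'c=0$. Suppose not. By \cref{avoid} and \eqref{wind}, \cref{uncross} applies. Adding the four values of $\kappa$, we get
\begin{align}
W(a,b)+W(a',b')&\le W(a,a')+W(b,b'),\label{pt1}\\
W(a,b')+W(a',b)&\le W(a,a')+W(b,b').\label{pt2}
\end{align}
The two arcs have edges in a common triangle, so their four ends lie in a ball of radius $N_0$ and have distinct colours. Hence two different pairs of these points with a point in common have different values of $W$.

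By symmetry assume that $W(a,a')\ge W(b,b')$. Since $aa'$ is an edge, one of $W(a,b)$ and $W(a',b)$ exceeds $W(a,a')$. We may assume that $W(a,b)>W(a,a')$. Then \eqref{pt1} gives $W(a',b')<W(b,b')\le W(a,a')$. As $aa'$ is an edge, it follows that $W(a,b')>W(a,a')$. As $bb'$ is an edge, it follows that $W(a',b)>W(b,b')$. These two inequalities contradict \eqref{pt2}, and the claim is proved.

Now suppose that $J$ contains a subdivision of $K_{3,3}$ with branch vertices $a_i,b_j$. Let $c_{ij}$ be the sum of minimal arcs for the edges on the path from $a_i$ to $b_j$. By \cref{avoid} these arcs satisfy the hypotheses of \cref{kampen}. By the claim, $\int c_{ij}c_{i'j'}=0$ whenever $i\ne i'$ and $j\ne j'$. This is a contradiction.
\end{proof}

\subsection{The faces}
By \cref{J-qi}, the graph $J$ has bounded degree and is uniformly one-ended, and its cycles are sums of circuits of bounded length. A {\it pocket} is a non-empty finite connected set of vertices of $J$ with at most two neighbours outside it.

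\begin{lem}\label{pockets}
Pockets have bounded diameter. Distinct maximal pockets are disjoint and non-adjacent.
\end{lem}
\begin{proof}
For a pocket $U$ let $U^+$ be the complement of the infinite component of $J\setminus U$. Both $U^+$ and its complement are connected, and the set $S$ of edges between them has bounded size. Suppose that $S$ splits into two non-empty parts such that no circuit of the bounded generating family meets both. Then each part vanishes on all cycles. So it is the coboundary of a function which is constant on $U^+$ and on its complement, which is impossible. Hence $S$ has bounded diameter (compare \cite{Timar}). By uniform one-endedness, so does $U^+$.

If two pockets meet or are adjacent, and neither contains the other, then each contains a neighbour of the other. So their union is a pocket.
\end{proof}

Let $V'$ be the set of vertices of $J$ lying in no pocket. Join two of them if they are adjacent in $J$ or are the two neighbours of a maximal pocket. By \cref{pockets}, the resulting graph $J'$ is constructed locally, and $J'\to X$ is a quasi-isometry with bounded constants.

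\begin{lem}\label{embed}
The graph $J'$ is $3$-connected. It has an embedding in $\R^2$ such that every compact set meets only finitely many edges.
\end{lem}
\begin{proof}
If at most two vertices separate $J'$, then one of the resulting components is finite, since $J'$ is one-ended. This component, together with the maximal pockets adjacent to it, is a pocket meeting $V'$. This is absurd, so $J'$ is $3$-connected.

The new edges of $J'$ correspond to paths through distinct maximal pockets. So $J'$ contains no subdivision of $K_{3,3}$, by \cref{noK33}. In a $3$-connected graph with more than five vertices, a subdivision of $K_5$ yields one of $K_{3,3}$ (see \cite{Hall}; the proof uses only Menger's theorem and applies to infinite graphs). Hence $J'$ is planar, by Kuratowski's theorem for countable graphs \cite{DS}. The end compactification of a locally finite $2$-connected planar graph embeds in the sphere \cite{RT}. It remains to delete the image of the unique end.
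\end{proof}

\begin{lem}\label{faces}
Every face of this embedding is a disc whose boundary is a circuit of bounded length.
\end{lem}
\begin{proof}
Suppose that a face $\Phi$ lies inside some circuit. This circuit is a sum of circuits of bounded length, and being inside is additive mod $2$. So $\Phi$ lies inside a circuit $Z$ of bounded length. The vertices inside $Z$ form finite components of $J'\setminus Z$, so their number is bounded. Thus $\Phi$ is a face of the $2$-connected plane graph of bounded size formed by $Z$ and its inside. The assertion follows for $\Phi$.

Suppose now that $\Phi$ lies inside no circuit, and let $v$ be a vertex on its frontier. Let $Z$ be a circuit disjoint from a large ball $B$ about $v$ in $J'$. Then $v$, and hence all of $B$, is outside $Z$. So $Z$ is the sum of the boundaries of the faces inside it, which have bounded length and are disjoint from $B$. Realize the edges of $J'$ by geodesics in $X$. By \cref{winding}(i) and (P1), a cycle of bounded diameter far from $v$ has winding number $0$ about $v$. Therefore so does the realization of $Z$.

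Every cycle of $X$ far from $v$ is a sum of such realizations and of cycles of bounded diameter far from $v$. So it has winding number $0$ about $v$ as well. This contradicts \cref{winding}(ii).
\end{proof}

\begin{thrm}\label{rule}
For each $r$ there is $N_0$ with the following property. For all $F$ and $m$ there is a local construction which assigns to each coarse plane $X$ with constants $(r,F)$ and an $(m,N_0)$-colouring a subset $V'\subseteq X$, a graph $J'$ on $V'$ and a family of circuits of $J'$ of bounded length, such that
\begin{enumerate}[\rm(i)]
\item attaching discs to $J'$ along these circuits gives a space homeomorphic to $\R^2$;
\item $J'\to X$ is a quasi-isometry with bounded constants.
\end{enumerate}
\end{thrm}
\begin{proof}
By \cref{embed,faces}, it only remains to recognize the face boundaries locally. They are exactly the induced circuits $Z$ for which $J'\setminus Z$ is connected. Indeed, such a circuit has no vertices and no chords inside it, so it bounds a face. The converse is Tutte's theorem on $3$-connected plane graphs \cite{Tutte}, whose proof uses only the theorems of Jordan and Menger and applies here. Finally, $J'\setminus Z$ is connected exactly when it has no finite component. For $Z$ of bounded length this is a local condition, by uniform one-endedness.
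\end{proof}

In particular, every coarse plane is quasi-isometric to a cellulated plane of bounded degree. So it is coarsely simply connected, although its definition is purely homological.

\section{Poincar\'e duality and planar structures}\label{sec-main}

\begin{thrm}\label{main}
Let $\cR$ be an \'etale equivalence relation on a compact Hausdorff totally disconnected space, for instance the orbit relation of a free partial action with clopen domains. The following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\cR$ is $\PD$ over $\Z$;
\item $\cR$ is $\PD$ over $\FF$;
\item $\cR$ has a planar structure;
\item there are a generating clopen graph and a number $K$ such that every orbit is $K$-quasi-isometric to a triangulation of $\R^2$ of degree at most $K$.
\end{enumerate}
In this case $\cR$ is $\PD$ over every non-zero commutative ring.
\end{thrm}
\begin{proof}
Assume (i). A finite projective resolution of $A$ and its dual, which resolves $D$, consist of torsion-free abelian groups. The groups $A$ and $D$ are also torsion-free. So both resolutions remain exact mod $2$, and (ii) follows.

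Under (ii), by \cref{PD-planes}, there is a generating clopen graph whose orbits are coarse planes with common constants. Under (iv) the same holds by \cref{uniform,qi-planes}. In both cases choose a continuous $(m,N_0)$-colouring of $\Omega$ and apply \cref{rule} to each orbit. Since the construction is local, its output is clopen. This gives (iii).

Assume (iii). By compactness there is a continuous map $x\mapsto(\nu(x),x)$ from $\Omega$ to $\cR$ with $\nu(x)\in V$, and with $\nu(x)=x$ on $V$. Adding an edge from $x$ to $\nu(x)$ for each $x\notin V$, we obtain a generating clopen graph. Its orbits are uniformly quasi-isometric to the barycentric subdivisions of the given planes, which proves (iv).

Still assuming (iii), let $k$ be a non-zero commutative ring. Let $P_0,P_1,P_2$ be the modules of vertices, edges and faces of the planar structure (see \cref{sec-graphs}). The sequence
\begin{equation}\label{cellular}
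0\to P_2\to P_1\to P_0\to A\to0
\end{equation}
is exact, since its stalks are augmented cellular chain complexes of planes. The stalks of the dual complex compute $H^*_c(\R^2;k)$. So $H^n(\cR,\Lambda)=0$ for $n\ne2$, and each stalk of $D$ is freely generated by any oriented face. Using a colouring, choose an oriented face at $\nu(x)$ continuously in $x$. This is an element of $P_2^*$ whose image in $D$ generates every stalk. Hence $D$ is free of rank one over $A$. This proves (i) and the last assertion.
\end{proof}

Thus the mod $2$ cohomology with coefficients in a single module governs the cohomology with coefficients in all modules.

\begin{cor}
Let $\theta$ be a free partial action of $G$ on $\Omega$ such that $\cR_\theta$ is $\PD$ over $\FF$. Let $\Lambda=C(\Omega,\Z)*_\theta G$, and let $M$ be any $\Lambda$-module. Then $H^n(G,\widehat M)=0$ for $n\ge3$. The equivalence classes of extensions of the partial $G$-module $\widehat M$ by $G$, in the sense of \cite{DK3}, are in a one-to-one correspondence with the elements of
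$$D\otimes_\Lambda M\cong\operatorname{coker}\big(\Hom_\Lambda(P_1,M)\to\Hom_\Lambda(P_2,M)\big),$$
where $P_1$ and $P_2$ are the modules of edges and faces of a planar structure.
\end{cor}
\begin{proof}
By \cite{DK3} these classes correspond to the elements of $H^2(G,\widehat M)$. Now use \cref{partial}, \cref{main} and the resolution \eqref{cellular}.
\end{proof}

The local rule also applies to Borel graphs. A countable Borel equivalence relation is {\it measure treeable} if, for each Borel probability measure, its restriction to some conull Borel set is generated by an acyclic Borel graph.

\begin{cor}\label{borel}
Let $\mathcal X$ be a Borel graph of bounded degree. Suppose that its components are coarse planes with common constants, or that they are uniformly quasi-isometric to the Euclidean or the hyperbolic plane. Then $\mathcal X$ is Borel quasi-isometric to a Borel graph whose components are cellulated planes, and its connectedness relation is measure treeable.
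\end{cor}
\begin{proof}
In the second case pass to a power of $\mathcal X$, using \cref{qi-planes}. A Borel graph of bounded degree has a Borel $(m,N_0)$-colouring for some $m$ \cite{KST}. So \cref{rule} gives a Borel graph $J'$ with the required properties. Its faces form a Borel family of circuits which spans the cycle space, each edge lying in two of them. By \cite[Theorem 3.6]{CGMT}, a locally finite Borel graph with such a family is measure treeable. Finally, attach each remaining vertex of $\mathcal X$ to a nearest vertex of $J'$ in a Borel way.
\end{proof}

This bears on Ishikura's question \cite{Ish2} whether unimodular random graphs quasi-isometric to planar graphs are sofic. The corollary gives treeability, and hence soficity, when the planar model is the Euclidean or the hyperbolic plane and the degrees and constants are bounded.

\begin{rem}
The analogue of \cref{main} fails in every dimension $n\ge4$.
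\end{rem}
\noindent For such $n$ there is a Poincar\'e duality group of dimension $n$ which is not finitely presented \cite{Davis}. The orbit relation of a free action of this group on a Cantor set satisfies duality of dimension $n$. Its orbits are not coarsely simply connected, so they admit no clopen cellulation by contractible manifolds.

Two questions are left open by our method. Freeness is used to obtain the colourings, so actions with isotropy are not covered. In particular, the theorem of \cite{EM,EL} is not a special case of \cref{main}. Also, \cref{uncross} depends on $f$ taking only two values, and we have not proved that duality over a field of characteristic other than $2$ implies the conditions of \cref{main}.

\end{document}
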